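\documentclass{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\wdesc}{wdesc}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title{Short proofs of upper bounds for wide-sense $2$-frameproof codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Zhang bounded the size of a wide-sense $2$-frameproof code by combining several results on Sperner families, shadows and restricted differences. We give a short proof of their bound, for all lengths, alphabets and values of its parameter, that uses only Sperner's theorem. If some position carries three symbols, we apply Sperner's theorem to the remaining positions. Otherwise the code is binary and a pigeonhole argument suffices. This also improves the bound by a factor of $3/4+o(1)$. By a separate short count, we show that such a code of length $n$ has fewer than $\sqrt2\cdot 1.7^n$ codewords over any alphabet, which confirms a conjecture of Zhao and Zhang.
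\end{abstract}

\section{Introduction}

Boneh and Shaw~\cite{BS} introduced frameproof codes to protect the users of a fingerprinting scheme from one another. Each user holds a word of length $n$ over an alphabet $Q$ of size $q\ge2$. In the wide-sense model, a coalition may write any symbol in a position where its words differ, and must leave the other positions unchanged. A nonempty set $X\subseteq Q^n$ can therefore produce exactly the words in
\[
\wdesc(X)=\{\bz\in Q^n:\ z_k=a \text{ whenever all words of $X$ have the symbol $a$ in position $k$}\}.
\]

\begin{definition}
A code $\C\subseteq Q^n$ is \emph{wide-sense $t$-frameproof} if $\wdesc(X)\cap\C=X$ for every $X\subseteq\C$ with $1\le|X|\le t$. The largest size of such a code is denoted by $m_q(n,t)$.
\end{definition}

This paper concerns the case $t=2$ and bounds that do not depend on $q$.

\subsection{The bound of Zhao and Zhang}

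Stinson and Wei~\cite{SW} deduced from Sperner's theorem that $m_q(n,2)\le\binom{n}{\lfloor n/2\rfloor}+1$. Refinements by Panoui~\cite{Panoui} and by Zhou and Zhou~\cite{ZhouZhou} lowered this to $\binom{n}{\lfloor (n-1)/2\rfloor}$ minus a term of polynomial size. Zhao and Zhang made the subtracted term exponentially large by proving the following theorem. Binomial coefficients with a negative lower index are zero.

\begin{theorem}[{\cite[Theorem 2]{ZZ}}]\label{thm:ZZ}
Let $n\ge1$, $q\ge 2$ and $\epsilon\in(0,\frac12)$, and put $s=\lceil\frac{1-\epsilon}{2}n\rceil-1$. Then
\[
m_q(n,2)\le\phi(n,\epsilon):=\max\left\{\sum_{i=3s-n}^{s}\binom ni+1,\ \left(1-\frac1{\binom{n}{\lfloor\epsilon n\rfloor}}\right)\binom{n}{\lfloor\frac{n-1}2\rfloor}+2\right\}.
\]
\end{theorem}

Their proof has two branches. One rests on the bounds of Nagy and Patk\'os~\cite{NP} and of Xu and Yip~\cite{XY} for $L$-close Sperner systems, which are proved by linear algebra. The other uses the LYM inequality and an induction based on Katona's theorem on shadows of intersecting families~\cite{Katona}. Further bounds appear in a later paper of Sun and Wang~\cite{SunWang}. Its text was not available to us, so our comparisons are with~\cite{ZZ} and earlier work.

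We obtain Theorem~\ref{thm:ZZ} from the following stronger bound, whose proof takes two paragraphs.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $q\ge2$,
\[
m_q(n,2)\le\max\left\{\frac32\binom{n-1}{\lfloor\frac{n-1}2\rfloor},\ 2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2\right\}.
\]
\end{theorem}

The right-hand side is $(\frac34+o(1))\binom{n}{\lfloor (n-1)/2\rfloor}$, whereas $\phi(n,\epsilon)\ge(1-\frac1n)\binom{n}{\lfloor (n-1)/2\rfloor}$ for every $\epsilon$.

The ingredients of the proof are known. The Sperner family attached to a codeword comes from~\cite{SW,Panoui}. Sperner's theorem on $n-1$ points was used in~\cite[Proposition 6.3.4]{Panoui} and~\cite{ZhouZhou} for families that contain a singleton. Our binary case is the standard argument of splitting the positions into blocks, as in Staddon, Stinson and Wei~\cite{SSW} and Blackburn~\cite{Blackburn}. What we add is the division into cases by the number of symbols in a position, together with the choice of a codeword that carries a rarest symbol.

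\subsection{An exponential improvement}

Zhao and Zhang conjectured that $m_q(n,2)=o\bigl(\binom{n}{\lfloor (n-1)/2\rfloor}\bigr)$, and asked for an exponential improvement of their bound~\cite[Conjecture 2 and the preceding discussion]{ZZ}. Our second result gives both. It is not needed for Theorem~\ref{thm:ZZ}.

\begin{theorem}\label{thm:exp}
For all $n\ge1$ and $q\ge2$,
\[
m_q(n,2)\le\sqrt2\,\bigl(2e^{1/e}\bigr)^{n/2}<\sqrt2\cdot1.7^n.
\]
\end{theorem}

The proof adapts to arbitrary alphabets the classical entropy bound for binary codes in which two words are determined by their sum; see Lindstr\"om~\cite{Lindstrom} for that problem.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and recalls Sperner's theorem. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and deduces Theorem~\ref{thm:ZZ}. Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}, and Section~\ref{sec:conclusion} raises a question.

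\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$. The \emph{coincidence set} of $\bx,\by\in Q^n$ is $I(\bx,\by)=\{k\in[n]:x_k=y_k\}$. Thus $\bz\in\wdesc(\{\bx,\by\})$ exactly when $\bz$ agrees with $\bx$ on $I(\bx,\by)$. Consequently, in a wide-sense $2$-frameproof code,
\begin{equation}\label{eq:antichain}
I(\bx,\by)\not\subseteq I(\bx,\bz)\quad\text{for all distinct codewords }\bx,\by,\bz.
\end{equation}
A \emph{Sperner family} is a family of sets none of which contains another. The following is the only result that we quote.

\begin{theorem}[Sperner's theorem~\cite{Sperner}]
A Sperner family of subsets of an $r$-element set has at most $\binom{r}{\lfloor r/2\rfloor}$ members.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:ZZ} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\C\subseteq Q^n$ be a wide-sense $2$-frameproof code of size $m$.

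\textbf{Case 1.} At least three symbols occur in some position, say position $n$. Choose a codeword $\bx$ whose last symbol is a rarest one among them. Then at least $2m/3$ codewords $\by$ have $y_n\ne x_n$. Their coincidence sets $I(\bx,\by)$ lie in $[n-1]$, and by~\eqref{eq:antichain} they are distinct and form a Sperner family. Hence
\[
\frac{2m}3\le\binom{n-1}{\lfloor\frac{n-1}2\rfloor}.
\]

\textbf{Case 2.} At most two symbols occur in every position. Split $[n]$ into nonempty sets $S$ and $T$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Say that $S$ \emph{identifies} a codeword if no other codeword agrees with it on $S$, and likewise for $T$. Every codeword $\bx$ is identified by $S$ or by $T$. Indeed, if $\by\ne\bx$ agreed with $\bx$ on $S$ and $\bz\ne\bx$ agreed with $\bx$ on $T$, then $\bx\in\wdesc(\{\by,\bz\})$. The codewords have at most $2^{|S|}$ different restrictions to $S$ and at most $2^{|T|}$ to $T$. If one of the two sets identifies all codewords, then $m\le2^{|S|}\le2^{|S|}+2^{|T|}-2$. Otherwise each set has a restriction that is shared by two codewords and so identifies none. Then $m\le(2^{|S|}-1)+(2^{|T|}-1)$.
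\end{proof}

It remains only to compare the two bounds numerically.

\begin{proof}[Proof of Theorem~\ref{thm:ZZ}]
We always have $\phi(n,\epsilon)\ge2$. Also $m_q(1,2)\le2$ by~\eqref{eq:antichain}, and $m_q(2,2)\le2$ by Theorem~\ref{thm:main}. So let $n\ge3$. Write $n=2h+j$ with $j\in\{1,2\}$, so that $h=\lfloor\frac{n-1}2\rfloor\ge1$, and put $N=\binom nh$.

If $\epsilon n<j$, then $s=h$, and the terms $i=h-1$ and $i=h$ of the sum give $\phi(n,\epsilon)\ge N+2$. If $\epsilon n\ge j$, then $j\le\lfloor\epsilon n\rfloor<n/2$, so $\binom{n}{\lfloor\epsilon n\rfloor}\ge\binom nj$. In both cases
\begin{equation}\label{eq:phi}
\phi(n,\epsilon)\ge\left(1-\frac1{\binom nj}\right)N+2.
\end{equation}
For $n=4$ only the first case can occur, so $\phi(4,\epsilon)\ge6$.

Let $a_n=\frac32\binom{n-1}h$ and $b_n=2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2$ be the two quantities in Theorem~\ref{thm:main}. We must show that neither exceeds $\phi(n,\epsilon)$. The following table does this for $n\le8$.
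\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\\hline
a_n&3&4.5&9&15&30&52.5\\
b_n&4&6&10&14&22&30\\
\text{lower bound on }\phi(n,\epsilon)&4&6&10&16&32&56
\end{array}
\]
Since $a_{n+2}/a_n=\frac{n(n+1)}{(h+1)(n-h)}\ge\frac{4n}{n+1}\ge3$ and $b_{n+2}=2b_n+2\le3b_n$, the inequality $b_n\le a_n$ persists from $n=7,8$ onwards. For $n\ge9$ we have $n\ge3j+4$, and therefore, by~\eqref{eq:phi},
\[
b_n\le a_n=\frac{3(n+j)}{4n}N\le\left(1-\frac1n\right)N\le\phi(n,\epsilon).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

\begin{proof}
Let $\C\subseteq Q^n$ be a wide-sense $2$-frameproof code of size $m\ge1$, and let $p_k(a)$ be the proportion of codewords with the symbol $a$ in position $k$. Give each ordered pair $(\bx,\by)\in\C^2$, including those with $\bx=\by$, the positive weight
\[
w(\bx,\by)=\prod_{k\in I(\bx,\by)}p_k(x_k).
\]

Fix $S\subseteq[n]$ and $\bu\in Q^S$. If $I(\bx,\by)=S$ and $\bx$ restricts to $\bu$ on $S$, then $\{\bx,\by\}=\wdesc(\{\bx,\by\})\cap\C$ is the set of all codewords that restrict to $\bu$. So at most two ordered pairs correspond to $(S,\bu)$, and
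\[
\sum_{(\bx,\by)\in\C^2}w(\bx,\by)\le2\sum_{S\subseteq[n]}\ \sum_{\bu\in Q^S}\ \prod_{k\in S}p_k(u_k)=2^{n+1}.
\]

On the other hand, a proportion $p_k(a)^2$ of the pairs satisfy $x_k=y_k=a$. Since $p\ln p\ge-1/e$ for $p>0$,
\[
\frac1{m^2}\sum_{(\bx,\by)\in\C^2}\ln w(\bx,\by)=\sum_{k=1}^n\ \sum_{a:\,p_k(a)>0}p_k(a)^2\ln p_k(a)\ge-\frac ne.
\]
The geometric mean of the weights is thus at least $e^{-n/e}$, and their arithmetic mean is at most $2^{n+1}/m^2$. Hence $m^2\le2\,(2e^{1/e})^n$. Finally, $2e^{1/e}<2.89=1.7^2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:exp} is much stronger than Theorem~\ref{thm:main} for large $n$, and by~\eqref{eq:phi} it gives a second proof of Theorem~\ref{thm:ZZ} in that range. Theorem~\ref{thm:main} has the advantage of implying Theorem~\ref{thm:ZZ} for short codes as well.

For binary codes, Case~2 in Section~\ref{sec:main} gives the bound $O(2^{n/2})$. We do not know whether a larger alphabet can do better than this. Is $m_q(n,2)\le2^{(1/2+o(1))n}$, uniformly in $q$?

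\end{document}
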